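# Serre's criterion for Deligne–Mumford 2-stacks, and the limits of affineness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chedalavada proved that quasicompact quasiseparated rigid 2-schemes are affine. We study how far this phenomenon extends beyond the Zariski topology. We introduce étale covers of rigid 2-rings and show that a Deligne–Mumford 2-stack is affine if and only if its global sections functor preserves colimits. The only obstruction is a finite list of Tate constructions, so every rational Deligne–Mumford 2-stack is affine. This gives a universal property for perfect complexes on algebraic spaces and on spectral Deligne–Mumford stacks. We then show that the criterion fails, already over $\mathbb Q$, for two natural enlargements of the étale topology. There is a non-affine 2-stack glued from two affines along smashing localizations, and a non-affine quotient of an affine 2-scheme by $\mathbb G_m$.

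## 1. Introduction

### 1.1. Affineness in the Zariski topology

Higher Zariski geometry [HZG] treats 2-rings, that is, small idempotent-complete stably symmetric monoidal ∞-categories, as the affine objects of a geometry. The main theorem of [Che25] says that gluing finitely many rigid 2-rings along quasicompact opens produces nothing new. As a result, every qcqs scheme $X$ defines a moduli problem which is corepresented by $\mathrm{Perf}_X$.

Most moduli problems, however, are only étale-locally or smooth-locally affine, and [HZG] leaves an étale geometry of 2-rings to future work. One would like to know which of these more general moduli problems are corepresented by 2-rings.

### 1.2. A criterion in the étale topology

An *étale cover* of a rigid 2-ring is a separable commutative algebra of finite degree whose configuration algebras are descendable over quasicompact opens (Definition 3.2). Zariski covers and classical étale covers are examples. A *Deligne–Mumford 2-stack* is the quotient of an affine 2-scheme $U$ by an affine groupoid whose source map is an étale cover. Thus it is qcqs by definition.

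**Theorem A.** *Let $X$ be a Deligne–Mumford 2-stack with atlas $p\colon U\to X$. Let $R_n$ be the $\mathbb E_\infty$-ring of functions on the space of $n$ distinct points in a fibre of $p$. The following are equivalent.*

1. *$X$ is affine, that is, $X\simeq \operatorname{Spec}\mathrm{Perf}_X$.*
2. *The functor $\Gamma(X,-)\colon \mathrm{QCoh}(X)\to\mathrm{Sp}$ preserves colimits.*
3. *The Tate construction $R_n^{t\Sigma_n}$ vanishes for every $n$.*
4. *The algebra $p_*\mathbb 1$ is descendable in $\mathrm{QCoh}(X)$.*

*In particular, every Deligne–Mumford 2-stack over $\mathbb Q$ is affine.*

Condition (2) plays the role of Serre's cohomological criterion. It is automatic for a qcqs 2-scheme, where $\Gamma$ is a finite limit. It fails for $BG$ over $\mathbb F_p$ when $p$ divides $|G|$.

**Corollary B.** *Let $Y$ be a qcqs spectral Deligne–Mumford stack, possibly nonconnective, with separated diagonal. Suppose that $\Gamma(Y,-)$ preserves colimits. Let $U_\bullet$ be the Čech nerve of an affine étale atlas. Then $\mathrm{Perf}_Y$ corepresents the sheafification of*
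$$\mathcal K\longmapsto \big|\operatorname{Map}\big((\operatorname{Spec}\mathcal K,\mathcal R_{\mathcal O}),\,U_\bullet\big)\big|$$
*on rigid 2-rings, for the descendable topology.*

Here $(\operatorname{Spec}\mathcal K,\mathcal R_{\mathcal O})$ is the locally spectrally ringed space of [Che25]. The hypothesis on $\Gamma$ holds for all qcqs algebraic spaces and for all rational $Y$. By [MM15] it also holds for the derived moduli stack of elliptic curves.

### 1.3. Non-affine moduli

Theorem A might suggest that every qcqs 2-stack satisfying (2) is affine. This is false.

**Theorem C.** *There are 2-stacks $X_1$ and $X_2$ over $\mathbb Q$ which satisfy conditions (2) and (4) of Theorem A and are not affine, of the following kinds.*

1. *$X_1$ is glued from two affine 2-schemes along smashing localizations.*
2. *$X_2$ is the quotient of an affine 2-scheme by an action of $\mathbb G_m$. The category $\mathrm{QCoh}(X_2)$ has a nonzero direct factor whose only compact object is $0$.*

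The atlas of $X_1$ is separable of degree two. So the requirement of quasicompact opens cannot be dropped from the definition of an étale cover. The atlas of $X_2$ is a $\mathbb G_m$-torsor, so the criterion does not extend to the smooth topology. Both examples come from a sheaf of commutative algebras in Deligne's categories $\mathrm{Rep}(GL_t)$ over the real line. Its modules are locally compactly generated, but the supports of compact modules are open.

**Remark.** Affineness is a form of descent for compact generation. Over classical or connective bases, such descent is due to Toën [Toë12], Lurie [SAG], Antieau–Gepner [AG14] and Hall–Rydh [HR17]. The stratification by configuration spaces in Section 4 is taken from this literature and from [Ryd11]. Compact generation is known to fail for $B\mathbb G_a$ in characteristic $p$ [HNR19], but there condition (2) fails too.

Our examples build on Neeman's observation that sheaves on $\mathbb R$ have no nonzero compact objects [Nee01]. They also build on the use of $\mathrm{Rep}(GL_t)$ with a generic vector by Barthel–Hyslop–Ramzi [BHR26]. The stack $X_2$ is modelled on the non-isotrivial torus over a nodal curve [SGA3, X.1.6].

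We do not decide whether a quotient by a unipotent group can be non-affine. Nor do we decide whether Theorem C has an analogue for 2-rings whose objects are all killed by Schur functors.

### 1.4. Overview and conventions

Section 2 contains recollections, and Section 3 introduces étale algebras. Theorem A and Corollary B are proved in Section 4, and Theorem C in Section 5.

A *big 2-ring* is a presentably symmetric monoidal stable ∞-category. For a rigid 2-ring $\mathcal K$ and $A\in\mathrm{CAlg}(\operatorname{Ind}\mathcal K)$, we write $\mathcal K_A$ for the rigid 2-ring of compact $A$-modules. We identify $\operatorname{Spec}\mathcal K$ with the functor that $\mathcal K$ corepresents on rigid 2-rings. Sheaves are formed in a larger universe.

## 2. Recollections on descent and nilpotence

### 2.1. Presentations of 2-stacks

**Recollection 2.1** ([Mat16, §3]). A commutative algebra $A$ in a big 2-ring $\mathcal D$ is *descendable* if $\mathbb 1$ lies in the thick tensor ideal generated by $A$. In that case $\mathbb 1$ is a retract of $\lim_{\emptyset\neq S\subseteq\{0,\dots,N\}}A^{\otimes S}$ for some $N$, and $\mathcal D\simeq\operatorname{Tot}\mathrm{Mod}_{A^{\otimes\bullet+1}}(\mathcal D)$. In particular, dualizability can be checked after base change to $A$.

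Descendability is stable under base change and composition. An algebra that maps to a descendable algebra is descendable.

The maps $\mathcal K\to\mathcal K_A$ with $A$ descendable generate the *descendable topology*. By Recollection 2.1 it is subcanonical, and $\mathcal K\mapsto\operatorname{Ind}\mathcal K$ extends to a limit-preserving functor $\mathrm{QCoh}$ on sheaves. We write $\mathrm{Perf}_X$ for the dualizable objects of $\mathrm{QCoh}(X)$.

**Definition 2.2.** A *presentation* is a groupoid object $\operatorname{Spec}\mathcal K^\bullet$ whose source map has the form $\mathcal K^0\to\mathcal K^0_{A_0}$, with $A_0$ descendable. The *2-stack* it presents is its colimit $X$ in sheaves. We write $p\colon\operatorname{Spec}\mathcal K^0\to X$ for the atlas.

Put $\mathcal D=\mathrm{QCoh}(X)=\operatorname{Tot}\operatorname{Ind}\mathcal K^\bullet$. Base change for module categories gives the Beck–Chevalley condition, so $p^*p_*$ is computed by pulling and pushing along the groupoid [HA, 4.7.5.2]. Hence $p_*$ preserves colimits, is conservative and satisfies the projection formula. Setting $A=p_*\mathbb 1$, we obtain [MNN17, 5.29]
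$$p^*A\simeq A_0,\qquad \operatorname{Ind}\mathcal K^j\simeq \mathrm{Mod}_{A^{\otimes j+1}}(\mathcal D).$$

Conversely, let $A$ be descendable in a big 2-ring $\mathcal D$, and suppose $\mathrm{Mod}_A(\mathcal D)$ is rigidly compactly generated. These formulas then define a presentation of a 2-stack $X$ with $\mathrm{QCoh}(X)=\mathcal D$.

**Lemma 2.3.** *Suppose that $A=p_*\mathbb 1$ is descendable in $\mathcal D$. Then the unit of $\mathcal D$ is compact and $\mathcal D$ is a dualizable category. Moreover, $X$ is affine if and only if $\mathcal D$ is compactly generated.*

*Proof.* The functor $\hom(\mathbb 1,-)$ is a retract of a finite limit of the functors $\hom(\mathbb 1,A^{\otimes S}\otimes-)$. Each of these preserves colimits, so $\mathbb 1$ is compact.

Let $\mathcal P$ be the category of modules over the diagram $S\mapsto A^{\otimes S}$ of Recollection 2.1. Its evaluation functors to the categories $\mathrm{Mod}_{A^{\otimes S}}(\mathcal D)$ are jointly conservative and preserve limits and colimits. So $\mathcal P$ is compactly generated. Base change and the finite limit over $S$ are colimit-preserving functors $\mathcal D\to\mathcal P\to\mathcal D$, and $\mathrm{id}_{\mathcal D}$ is a retract of their composite.

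For presentable stable $\mathcal E$, consider
$$\mathrm{Fun}^L(\mathcal D,\mathrm{Sp})\otimes\mathcal E\to\mathrm{Fun}^L(\mathcal D,\mathcal E).$$
On mapping spectra this functor is a retract of the corresponding equivalence for $\mathcal P$, so it is fully faithful. Every object of the target is a retract of an object in the image, so it is an equivalence. Thus $\mathcal D$ is dualizable.

If $X=\operatorname{Spec}\mathcal L$, then $\mathcal D=\operatorname{Ind}\mathcal L$ is compactly generated. Conversely, suppose $\mathcal D$ is compactly generated. Dualizable objects are compact because $\mathbb 1$ is. Compact objects are dualizable because $p^*$ preserves compactness and detects dualizability. Hence $\mathcal D=\operatorname{Ind}\mathrm{Perf}_X$. So $\mathcal K^\bullet$ is the Čech nerve of a descendable cover of $\mathrm{Perf}_X$, and $X\simeq\operatorname{Spec}\mathrm{Perf}_X$. ∎

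We also use the following theorem of Efimov, which extends the Neeman–Thomason localization theorem.

**Theorem 2.4** ([Efi24, §3]). *Let $\mathcal A\to\mathcal B\to\mathcal C$ be a short exact sequence of dualizable stable categories, in which both functors have colimit-preserving right adjoints. If $\mathcal A$ and $\mathcal C$ are compactly generated, then so is $\mathcal B$.*

### 2.2. Nilpotent actions

**Recollection 2.5** ([MNN17]). Let $G$ be a finite group. An object $M$ with $G$-action is *nilpotent* if it lies in the thick subcategory generated by the induced objects $G_+\otimes Y$. We use three facts.

1. Nilpotence is preserved by exact functors and by tensoring with any $G$-object.
2. If $M$ is nilpotent, the norm $M_{hG}\to M^{hG}$ is an equivalence, and this object is preserved by every exact functor. It lies in the thick subcategory generated by the underlying object of $M$.
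3. An $\mathbb E_\infty$-ring $R$ with $G$-action is nilpotent if and only if $R^{tG}=0$. In that case every equivariant $R$-module is nilpotent.

## 3. Preliminaries on étale algebras

A commutative algebra $A$ is *separable* if the multiplication $A\otimes A\to A$ is the projection onto a direct factor. Then $A^{\otimes n}$ carries commuting idempotents $\delta_{ij}$, one for each diagonal.

Let $A^{[n]}$ be the factor of $A^{\otimes n}$ on which all the $\delta_{ij}$ vanish. These *configuration algebras* form Balmer's splitting tower [Bal14]. The group $\Sigma_n$ acts on $A^{[n]}$. We say that $A$ has *degree at most $d$* if $A^{[d+1]}=0$.

**Lemma 3.1.** *The $\Sigma_n$-equivariant map*
$$A^{[n]}\otimes A^{[m]}\to\prod_{\{1,\dots,n\}\hookrightarrow\{1,\dots,m\}}A^{[m]}$$
*is the projection onto a direct factor. The complementary factor is a finite product of $A^{[m+1]}$-algebras.*

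*Proof.* The idempotents $\delta_{ij}$ decompose $A^{\otimes(n+m)}$ into factors indexed by partitions of $n+m$ letters. A partition with $r$ blocks contributes $A^{[r]}$. The left side is the product over partitions which separate the first $n$ letters and also separate the last $m$. Those with exactly $m$ blocks correspond to injections, and all others have more than $m$ blocks. ∎

**Definition 3.2.** An algebra $A\in\mathrm{CAlg}(\operatorname{Ind}\mathcal K)$ is *étale* if it is separable of finite degree and satisfies the following condition. For each $n\geq1$ there is a quasicompact open $U_n\subseteq\operatorname{Spc}\mathcal K$ such that $A^{[n]}$ is a descendable algebra over the idempotent algebra $e_n$ of the finite localization at $U_n$.

It is an *étale cover* if $U_1=\operatorname{Spc}\mathcal K$. A *Deligne–Mumford 2-stack* is a 2-stack with a presentation in which $A_0$ is an étale cover.

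These conditions are stable under base change. The algebra $e_n$ is determined by $A^{[n]}$, because the two have the same acyclic objects. For a cover of degree at most $d$ we obtain a sequence
$$\mathbb 1=e_1\to e_2\to\dots\to e_{d+1}=0.$$
Write $g_n=\mathrm{fib}(e_n\to e_{n+1})$, so that $\mathbb 1$ is a finite extension of the $g_n$.

**Example 3.3.** A finite product of Karoubi quotients $\mathcal K/\langle a_i\rangle$ is étale, by Mayer–Vietoris.

Next let $f\colon V\to U$ be a quasicompact separated étale map to an affine spectral scheme. Then $V$ is quasi-affine, so $\mathrm{Perf}_V=(\mathrm{Perf}_U)_A$ for $A=f_*\mathcal O$. This algebra is separable of finite degree, and $A^{[n]}$ is the algebra of functions on the $n$th configuration space of $f$.

That space has quasicompact open image $U_n$. On each member of a finite affine cover of $U_n$ it is refined by a faithfully flat étale map of affines, and such maps are descendable [Mat16, §3]. Hence $A$ is étale.

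**Lemma 3.4.** *If $A$ is an étale cover of $\mathcal K$, then the $\Sigma_n$-object $A^{[n]}$ of $\operatorname{Ind}\mathcal K$ is nilpotent.*

*Proof.* It suffices to treat $A^{[n]}\otimes g_m$ for each $m$. By descendability, $g_m$ lies in the thick subcategory generated by $A^{[m]}$-modules $Y$ with $e_{m+1}\otimes Y=0$.

For such $Y$, the complementary factor in Lemma 3.1 contributes nothing to $A^{[n]}\otimes Y$, since it is an $e_{m+1}$-module. So $A^{[n]}\otimes Y$ is a sum of copies of $Y$ indexed by the injections $\{1,\dots,n\}\hookrightarrow\{1,\dots,m\}$. These form a free $\Sigma_n$-set, so the object is induced. ∎

## 4. An affineness criterion for Deligne–Mumford 2-stacks

Fix a Deligne–Mumford 2-stack $X$, and let $\mathcal D$, $p$ and $A$ be as in Section 2.1.

Direct factors of an algebra form a set, and idempotent algebras form a poset. To descend either along $p$, it is therefore enough that its two pullbacks to $\mathcal K^1$ agree. The diagonal factor of $p^*(A\otimes A)$ is unique, so it descends. Thus $A$ is separable, and $p^*A^{[n]}=A_0^{[n]}$. Since $A_0^{[n]}$ determines $e_n$, the idempotent algebra $e_n$ descends too.

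We keep the notation $e_n$ and $g_n$ for the resulting objects of $\mathcal D$. Because $p^*$ is conservative, $A^{[n]}$ is an $e_n$-algebra, and $A^{[n]}\otimes-$ is conservative on $e_n$-modules. The ring in Theorem A is $R_n=\Gamma(X,A^{[n]})$.

*Proof of Theorem A.* Throughout, $B$ denotes $A^{[n]}$.

**(1) ⇒ (2).** The unit of $\operatorname{Ind}\mathcal L$ is compact for every rigid 2-ring $\mathcal L$.

**(2) ⇒ (3).** By Lemma 3.4, the pullback of $B$ to each $\operatorname{Ind}\mathcal K^j$ is nilpotent. The transition functors therefore preserve its homotopy fixed points, so $B^{h\Sigma_n}$ is computed termwise in $\mathcal D=\operatorname{Tot}\operatorname{Ind}\mathcal K^\bullet$. It follows that the norm $B_{h\Sigma_n}\to B^{h\Sigma_n}$ is an equivalence in $\mathcal D$.

By hypothesis, $\Gamma(X,-)$ preserves both limits and colimits. It carries this map to the norm of $R_n$, so $R_n^{t\Sigma_n}=0$.

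**(3) ⇒ (4).** The object $B\otimes g_n$ is an equivariant $R_n$-module, so it is nilpotent. We claim that the natural map
$$g_n\to(B\otimes g_n)^{h\Sigma_n}$$
is an equivalence.

Both sides are $e_n$-modules, so we may check this after tensoring with $B$. By nilpotence, that operation commutes with the fixed points. By Lemma 3.1 the map becomes $Y\to(\prod_{\Sigma_n}Y)^{h\Sigma_n}$ for $Y=B\otimes g_n$, which is an equivalence.

By Recollection 2.5(2), $g_n$ now lies in the thick subcategory generated by the $A$-module $B\otimes g_n$. As $\mathbb 1$ is a finite extension of the $g_n$, the algebra $A$ is descendable.

**(4) ⇒ (1).** By Lemma 2.3, $\mathcal D$ is dualizable with compact unit, and we must show that it is compactly generated. The categories $\mathcal D_n=\mathrm{Mod}_{e_n}(\mathcal D)$ are smashing localizations of $\mathcal D$. Hence they too are dualizable with compact unit.

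Let $\mathcal T_n$ be the kernel of $\mathcal D_n\to\mathcal D_{n+1}$. We will show that $\mathcal T_n$ is generated by compact objects of $\mathcal D_n$. Since $\mathcal D_{d+1}=0$ and $\mathcal D_1=\mathcal D$, Theorem 2.4 and descending induction on $n$ will finish the proof.

First, $B$ is descendable in $\mathcal D_n$. Indeed, $A\otimes e_n$ is descendable over $e_n$ by (4), and $A\otimes B$ is descendable over $A\otimes e_n$ by Definition 3.2. So $A\otimes B$ is descendable over $e_n$, and hence so is $B$.

Next, $B$ is an $A$-algebra, so $\mathrm{Mod}_B(\mathcal D)$ is rigidly compactly generated. On $A$-modules, tensoring with $e_{n+1}$ is a finite localization of $\operatorname{Ind}\mathcal K^0$. The $B$-modules killed by $e_{n+1}$ are therefore generated by compact $B$-modules $N$ killed by $e_{n+1}$.

The underlying objects of these $N$ generate $\mathcal T_n$. This is because every $Y\in\mathcal T_n$ is a retract of a finite limit of objects $B^{\otimes j}\otimes Y$ with $j\geq1$.

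Finally, for such an $N$, Lemma 3.1 gives an equivalence
$$B\otimes N\simeq\bigoplus_{\sigma\in\Sigma_n}\sigma^*N$$
of modules over the left-hand copy of $B$. The right side is a dualizable $B$-module. By descent, $N$ is dualizable in $\mathcal D_n$, and hence compact there.

The last assertion of the theorem follows from (3), since Tate constructions of finite groups vanish rationally. ∎

*Proof of Corollary B.* By Example 3.3, the 2-rings $\mathrm{Perf}_{U_\bullet}$ present a Deligne–Mumford 2-stack $X$. By étale descent, $\mathrm{QCoh}(X)=\mathrm{QCoh}(Y)$. Theorem A gives $X\simeq\operatorname{Spec}\mathrm{Perf}_Y$.

Each $U_j$ is a qcqs spectral scheme. By [Che25, Corollary C], $\mathrm{Perf}_{U_j}$ corepresents $\mathcal K\mapsto\operatorname{Map}((\operatorname{Spec}\mathcal K,\mathcal R_{\mathcal O}),U_j)$, naturally in $U_j$. So $X$ is the stated sheaf. ∎

## 5. Two non-affine 2-stacks

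From now on everything is linear over $\mathbb Q$, and $t=1/2$.

### 5.1. A generic vector

**Recollection 5.1** ([Del07, §10], [CW12]). The category $\mathrm{Rep}(GL_t)$ is the free additive idempotent-complete symmetric monoidal category on a dualizable object $V$ of dimension $t$. Since $t\notin\mathbb Z$, it is split semisimple.

Its simple objects $X_\lambda$ are indexed by pairs of partitions $\lambda=(\lambda^+,\lambda^-)$. The *size* of $\lambda$ is $|\lambda|=|\lambda^+|+|\lambda^-|$. The object $S_{\lambda^+}V\otimes S_{\lambda^-}V^\vee$ is the sum of $X_\lambda$ and simple objects of smaller size. The *degree* $|\lambda^+|-|\lambda^-|$ defines a grading compatible with the tensor product.

The same holds for $\mathrm{Rep}(GL_{t-1})$, with generator $V'$ and simple objects $X'_\lambda$. Let $\mathrm{Res}\colon\mathrm{Rep}(GL_t)\to\mathrm{Rep}(GL_{t-1})$ be the tensor functor with $V\mapsto\mathbb 1\oplus V'$. Expanding the Schur functors of $\mathbb 1\oplus V'$ gives
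$$\mathrm{Res}\,X_\lambda\cong X'_\lambda\oplus(\text{simple objects of smaller size}).\tag{5.1}$$

Consider the ordinary commutative ind-algebras
$$S=\mathrm{Sym}(V),\qquad Q=\mathrm{Sym}(V\oplus V^\vee)/(q-1),$$
where $q\colon\mathbb 1\to V^\vee\otimes V$ is the coevaluation. There is an augmentation $S\to\mathbb 1$ and a natural map $S\to Q$.

The projections of $\mathrm{Res}\,V$ and $\mathrm{Res}\,V^\vee$ onto $\mathbb 1$ send $q$ to $1$. They therefore define an algebra map $\mathrm{Res}\,Q\to\mathbb 1$. In particular $Q\neq0$, so $\mathbb 1$ is a direct summand of $Q$, as it is of $S$.

For a set $I$, let $\mathcal V_I$ be the derived category of ind-objects in the tensor product of copies of $\mathrm{Rep}(GL_t)$ indexed by $I$. Its generators are denoted $V_i$. It is a rigidly compactly generated big 2-ring.

**Lemma 5.2.** *Let $C$ be a commutative algebra in $\mathcal V_I$, and let $P$ be a compact module over $C\boxtimes S$, where $S$ lives in one additional copy of $\mathrm{Rep}(GL_t)$. Write*
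$$\mathbb 1\otimes_SP=\bigoplus_\lambda P_\lambda\boxtimes X_\lambda,\qquad \mathbb 1\otimes_{\mathrm{Res}\,S}\mathrm{Res}\,P=\bigoplus_\lambda P'_\lambda\boxtimes X'_\lambda,$$
*where the second base change is along $\mathrm{Res}\,S\to\mathrm{Res}\,Q\to\mathbb 1$. If $P\ne0$, then some $P_\lambda$ is nonzero, and*
$$\max\{|\lambda|:P_\lambda\neq0\}=\max\{|\lambda|:P'_\lambda\neq0\}.$$
*In particular, base change along $S\to\mathbb 1$ and along $S\to Q$ is conservative on compact modules.*

*Proof.* Grade everything by the degree in the additional factor. The algebra $S$ is nonnegatively graded with $S_0=\mathbb 1$. So the degrees of $P$ are bounded below, and $\bar P=\mathbb 1\otimes_SP$ agrees with $P$ in the lowest degree $j$ of $P$. This proves the first claim.

The cofibre of $S\otimes\bar P_j\to P$ is compact, and its reduction is $\bar P$ with the summand $\bar P_j$ removed. Only finitely many $P_\lambda$ are nonzero. Repeating the step, we obtain a finite filtration of $P$ with graded pieces $S\otimes\bar P_j$.

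Thus $\mathbb 1\otimes_{\mathrm{Res}\,S}\mathrm{Res}\,P$ has a finite filtration whose associated graded object is $\bigoplus_\mu P_\mu\boxtimes\mathrm{Res}\,X_\mu$. Let $m$ be the largest size of a $\mu$ with $P_\mu\neq0$. By (5.1), $P'_\lambda\simeq P_\lambda$ whenever $|\lambda|\geq m$. ∎

### 5.2. A sheaf of algebras on the line

Call an open interval *small* if it has rational endpoints and length less than $1$. We use two families $(U_i)_{i\in I}$ of open subsets of $\mathbb R$.

- **Family I.** The $U_i$ are the small intervals.
- **Family II.** The $U_i$ are the sets $U+\mathbb Z$ with $U$ small.

**Construction 5.3.** Let $\mathcal A_i$ be the following constructible sheaf of commutative algebras in the $i$th copy of $\mathrm{Rep}(GL_t)$. It is constant with value $Q$ on $U_i$, has stalk $S$ at each boundary point of $U_i$, and is constant with value $\mathbb 1$ elsewhere. At a boundary point, the two specialization maps are $S\to Q$ and $S\to\mathbb 1$.

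Put $\mathcal A=\bigotimes_i\mathcal A_i$. By semisimplicity all tensor products are exact, so $\mathcal A$ is a commutative algebra in $\mathrm{Shv}(\mathbb R;\mathcal V_I)$. For $Y\subseteq\mathbb R$ closed, set
$$\mathcal C(Y)=\mathrm{Mod}_{\mathcal A|_Y}\,\mathrm{Shv}(Y;\mathcal V_I).$$
In Family II, $\mathcal A$ is pulled back from $S^1=\mathbb R/\mathbb Z$, and we define $\mathcal C(S^1)$ in the same way.

For $Z$ open or closed, $\mathbb Q_Z$ denotes the constant sheaf on $Z$ extended by zero.

**Proposition 5.4.** *In Family I, $\mathcal C(J)$ is rigidly compactly generated for every compact interval $J$. In Family II, $\mathcal C(S^1)$ is rigidly compactly generated.*

*Proof.* On a compact Hausdorff space, global sections preserve colimits. So the objects $\mathcal A\otimes X$, for $X\in\mathcal V_I$ compact, are compact as well as dualizable.

The category is generated by the objects $\mathcal A\otimes X\otimes\mathbb Q_O$, with $O$ a small interval or arc, restricted to $J$ in the first case. It suffices to write $\mathcal A\otimes\mathbb Q_O$ as a colimit of objects $\mathcal A\otimes V_i$.

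Exhaust $O$ by members $U_{i_1},U_{i_2},\dots$ of the family, viewed as arcs in the second case, with $\overline{U_{i_r}}\subseteq U_{i_{r+1}}$. Fix $r$ and write $i=i_r$. The generators of $S$ and $Q$ give two maps:

- a global map $b\colon V_i\to\mathcal A$, which vanishes outside $\overline{U_i}$;
- a map $a\colon V_i^\vee\to\mathcal A$, defined over $U_i$.

These induce module maps
$$\mathcal A\otimes\mathbb Q_{U_{i_r}}\xrightarrow{\ a\ }\mathcal A\otimes V_i\xrightarrow{\ b\ }\mathcal A\otimes\mathbb Q_{U_{i_{r+1}}}.$$
The composite is multiplication by $q=1$, so it is the canonical inclusion. Hence $\mathcal A\otimes\mathbb Q_O\simeq\operatorname{colim}_r\mathcal A\otimes V_{i_r}$. ∎

### 5.3. Compact objects cannot be cut off

Fix $\theta\in\mathbb R$ and $i\in I$. To a module $P$ over the stalk $\mathcal A_\theta$, apply the following operation in the $i$th factor.

- If $\mathcal A_{i,\theta}$ is $\mathbb 1$ or $S$, take the base change to $\mathbb 1$.
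- If $\mathcal A_{i,\theta}$ is $Q$, apply $\mathrm{Res}$ and then take the base change to $\mathbb 1$.

The result decomposes into isotypic components $P^i_\lambda$, which are modules over $\bigotimes_{j\neq i}\mathcal A_{j,\theta}$. The functors $P\mapsto P^i_\lambda$ preserve colimits and compact objects. For compact $P$, set
$$s_i(P)=\sup\{|\lambda|:P^i_\lambda\neq0\}\in\mathbb N\cup\{-\infty\}.$$

Call $N\in\mathcal C(\mathbb R)$ *locally compact* if every point has a compact interval neighbourhood on which the restriction of $N$ is a compact object. Restriction to a closed subset has a colimit-preserving right adjoint, so it preserves compact objects. In particular, the stalks of such an $N$ are compact.

**Proposition 5.5.** *Let $N$ be locally compact, in either family.*

1. *The set $\{\theta:N_\theta\neq0\}$ is empty or all of $\mathbb R$.*
2. *For each $i$, the number $s_i(N_\theta)$ is independent of $\theta$.*
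3. *We have $s_i(N_\theta)\leq0$ for all but finitely many $i$.*

*Proof.* Fix $\theta$. Since $N_\theta$ is compact, it is induced from a compact module $P\in\mathcal V_F$ over $\mathcal A^F_\theta=\bigotimes_{j\in F}\mathcal A_{j,\theta}$, for some finite $F\subseteq I$. This gives (3), because $s_i(N_\theta)\leq 0$ for $i\notin F$. For the other parts, enlarge $F$ to contain a given index $i$.

Choose a compact interval $J$ around $\theta$ on which $N$ is compact. Shrink it so that it contains no boundary point of any $U_j$, $j\in F$, except possibly $\theta$. The constant sheaf with value $\mathcal A_\theta^F$ then maps to $\mathcal A|_J$. Let $M\in\mathcal C(J)$ be the base change of $P$ along this map. It is dualizable, hence compact, and $M_\theta\simeq N_\theta$.

We have $\mathbb Q_{\{\theta\}}=\operatorname{colim}\mathbb Q_{J'}$, where $J'$ runs over the compact interval neighbourhoods of $\theta$. So maps between stalks of compact objects extend to some $J'$, and so do homotopies between them. After shrinking $J$, we may assume $N|_J\simeq M$.

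For $\theta'\in J$, the stalk $N_{\theta'}$ is therefore obtained from $P$ by operations of two kinds.

- In a factor $j\in F$, one takes the base change along $S\to\mathbb 1$ or $S\to Q$, or does nothing.
- One adjoins the factors $\mathcal A_{j,\theta'}$ for $j\notin F$.

Each operation is conservative on compact modules. For the first kind this is Lemma 5.2. For the second it holds because $\mathbb 1$ is a summand of the adjoined algebra. Hence $N_{\theta'}=0$ if and only if $P=0$.

Each operation also preserves $s_i$. An operation in a factor other than $i$ commutes with the functors $(-)^i_\lambda$ and is conservative on their values. In the factor $i$, base change along $S\to\mathbb 1$ preserves $s_i$ by definition, and base change along $S\to Q$ preserves it by Lemma 5.2.

So the vanishing of $N_\theta$ and the number $s_i(N_\theta)$ are locally constant in $\theta$. As $\mathbb R$ is connected, (1) and (2) follow. ∎

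**Corollary 5.6.** *Every compact object of $\mathcal C(\mathbb R)$ is zero.*

*Proof.* A compact $N$ is a retract of $N\otimes\mathbb Q_{(-r,r)}$ for some $r$, so some of its stalks vanish. By Proposition 5.5(1) they all vanish. Stalks detect zero objects on $\mathbb R$. ∎

### 5.4. The examples

*Proof of Theorem C(1).* Use Family I. The group $\mathbb Z$ acts on $\mathcal C(\mathbb R)$ by symmetric monoidal functors, translating $\mathbb R$ and permuting $I$ accordingly. Write this permutation as $i\mapsto i+n$. Every orbit in $I$ is infinite.

Put $\mathcal D=\mathcal C(\mathbb R)^{h\mathbb Z}$. It receives a symmetric monoidal functor from $\mathrm{Shv}(S^1)$.

Cover $S^1$ by two proper closed arcs $J_1$ and $J_2$. The sheaves $\mathbb Q_{J_1}$ and $\mathbb Q_{J_2}$ give idempotent algebras in $\mathcal D$, and their product is descendable by Mayer–Vietoris. The category of $\mathbb Q_{J_k}$-modules in $\mathcal D$ is $\mathcal C(\tilde J_k)$, for a lift $\tilde J_k\subset\mathbb R$ of the arc. It is rigidly compactly generated by Proposition 5.4.

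We obtain a 2-stack $X_1$ with $\mathrm{QCoh}(X_1)=\mathcal D$, glued from two affines along the smashing localizations at $\mathbb Q_{J_1\cap J_2}$. It satisfies condition (4) by construction and condition (2) by Lemma 2.3. It remains to show that $\mathcal D$ is not compactly generated.

Let $N\in\mathcal D$ be compact. Its restrictions to proper closed arcs are compact, so its underlying object in $\mathcal C(\mathbb R)$ is locally compact. Equivariance and Proposition 5.5(2) give
$$s_i(N_0)=s_{i+n}(N_n)=s_{i+n}(N_0)\qquad(i\in I,\ n\in\mathbb Z).$$
Taking $n$ large and applying Proposition 5.5(3), we find $s_i(N_0)\leq0$ for all $i$.

Now fix $i$, and let $\lambda$ be the index of $V$, so that $|\lambda|=1$. The colimit-preserving functor $Y\mapsto(Y_0)^i_\lambda$ on $\mathcal D$ vanishes on all compact objects. It is nonzero on the skyscraper sheaf with stalk $\mathcal A_0\otimes V_i$ at $0\in S^1$. So the compact objects do not generate $\mathcal D$. ∎

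*Proof of Theorem C(2).* Use Family II. The group $\mathbb Z$ acts on $\mathcal C(\mathbb R)$ by deck transformations, and $\mathcal C(\mathbb R)^{h\mathbb Z}=\mathcal C(S^1)$.

For an abelian group $T$, let $\mathrm{Gr}(T)$ be the big 2-ring of $T$-graded rational complexes. Thus $\mathrm{Gr}(\mathbb Z)=\mathrm{QCoh}(B\mathbb G_m)$. Let $\mathbb Z$ act on $\mathbb Z^2$ through the automorphism $(m,n)\mapsto(m+n,n)$, and set
$$\mathcal E=\big(\mathcal C(\mathbb R)\otimes\mathrm{Gr}(\mathbb Z^2)\big)^{h\mathbb Z}.$$

The subgroup $\mathbb Z\times0$ is fixed, so there is a symmetric monoidal functor $\mathrm{QCoh}(B\mathbb G_m)\to\mathcal E$. Let $H\in\mathrm{CAlg}(\mathcal E)$ be the image of the regular representation $\mathcal O(\mathbb G_m)$. The unit $\mathbb 1\to H$ is split, so $H$ is descendable.

Passing to $H$-modules replaces the grading group $\mathbb Z^2$ by its quotient $\mathbb Z^2/(\mathbb Z\times0)$, on which $\mathbb Z$ acts trivially. Therefore
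$$\mathrm{Mod}_H(\mathcal E)\simeq\mathcal C(S^1)\otimes\mathrm{Gr}(\mathbb Z).$$
By Proposition 5.4, this is $\operatorname{Ind}\mathcal L$ for a rigid 2-ring $\mathcal L$.

Since $H\otimes H\simeq H\otimes\mathbb Q[s^{\pm1}]$, the Čech nerve of $H$ is the groupoid of a $\mathbb G_m$-action on $\operatorname{Spec}\mathcal L$. The quotient $X_2=[\operatorname{Spec}\mathcal L/\mathbb G_m]$ has $\mathrm{QCoh}(X_2)=\mathcal E$. It satisfies condition (4), and hence condition (2) by Lemma 2.3.

As a category, $\mathcal E$ is a product indexed by the orbits of $\mathbb Z$ on $\mathbb Z^2$. The action on $\mathbb Z\times\{1\}$ is free and transitive, so the corresponding factor is $\mathcal C(\mathbb R)$. This factor is nonzero, and by Corollary 5.6 it has no nonzero compact object. Hence $\mathcal E$ is not compactly generated, and $X_2$ is not affine. ∎

**Remark 5.7.** The group $\mathbb Z^2$ with its monodromy is the character lattice of a rank two torus over $\operatorname{Spec}\mathcal C(S^1)^\omega$, and $\mathcal E$ is its category of representations. Every orbit with $n\neq0$ is free. So all perfect representations have their weights in $\mathbb Z\times0$, and the torus cannot be recovered from them.

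## References

[AG14] B. Antieau, D. Gepner, *Brauer groups and étale cohomology in derived algebraic geometry*, Geom. Topol. 18 (2014).

[Bal14] P. Balmer, *Splitting tower and degree of tt-rings*, Algebra Number Theory 8 (2014).

[BHR26] T. Barthel, L. Hyslop, M. Ramzi, *Geometric points in tensor triangular geometry*, arXiv:2603.25664.

[Che25] A. Chedalavada, *Affineness and reconstruction in higher Zariski geometry*, arXiv:2510.16964.

[CW12] J. Comes, B. Wilson, *Deligne's category Rep(GL_δ) and representations of general linear supergroups*, Represent. Theory 16 (2012).

[Del07] P. Deligne, *La catégorie des représentations du groupe symétrique S_t, lorsque t n'est pas un entier naturel*, in Algebraic groups and homogeneous spaces (2007).

[Efi24] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169.

[HA] J. Lurie, *Higher Algebra* (2017).

[HNR19] J. Hall, A. Neeman, D. Rydh, *One positive and two negative results for derived categories of algebraic stacks*, J. Inst. Math. Jussieu 18 (2019).

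[HR17] J. Hall, D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. 153 (2017).

[HZG] K. Aoki, T. Barthel, A. Chedalavada, T. Schlank, G. Stevenson, *Higher Zariski geometry*, arXiv:2508.11621.

[Mat16] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[MM15] A. Mathew, L. Meier, *Affineness and chromatic homotopy theory*, J. Topol. 8 (2015).

[MNN17] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).

[Nee01] A. Neeman, *On the derived category of sheaves on a manifold*, Doc. Math. 6 (2001).

[Ryd11] D. Rydh, *Étale dévissage, descent and pushouts of stacks*, J. Algebra 331 (2011).

[SAG] J. Lurie, *Spectral Algebraic Geometry* (2018).

[SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. 151–153.

[Toë12] B. Toën, *Derived Azumaya algebras and generators for twisted derived categories*, Invent. Math. 189 (2012).
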